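\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Equisingularity of general polar varieties]{Analytic invariance of the equisingularity type of general polar varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Teissier's conjecture that the Whitney equisingularity type of the general local polar varieties of a complex analytic germ, absolute or relative, does not depend on the embedding. We also show that the same is true of their bi-Lipschitz type.
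\end{abstract}

\maketitle

\section{Introduction}\label{intro}
All spaces in this paper are complex analytic, and a germ and its small representatives are denoted by the same letter. Let $(X,0)\subset(\C^N,0)$ be reduced of pure dimension $d$. For a map $p=(p_1,\ldots,p_d)\colon (X,0)\to(\C^d,0)$ and $1\le k\le d$, define the {\it polar variety} $P_k(p)$ as the closure in $X$ of the critical locus of $(p_1,\ldots,p_{d-k+1})$ on the smooth part of $X$, with its reduced structure. If a morphism $f\colon (X,0)\to(S,0)$ is given, then the same construction along the fibers of $f$ yields the {\it relative polar varieties}. The {\it general} polar varieties of L\^e and Teissier (see \cite{LT} and \cite{Te}) are those for which $p$ is a general linear projection of $\C^N$.

Which projections are linear depends on the embedding. In Thm.\ IV.3.1 of \cite{Te}, Teissier proves that the multiplicity of a general polar variety is nevertheless an analytic invariant. Rem.\ 3.2 there ends with the assertion that the equisingularity type is one too. Giles Flores and Teissier point out in the introduction of \cite{GT} that this assertion has to be regarded as a problem, the known result being the one on multiplicities. Teissier restates it as a conjecture in \cite{Po}: the Whitney equisingularity type of the reduced general polar varieties should be determined by the analytic type of the singularity.

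The earlier results in this direction that we are aware of deal with curves. The statement for the polar curve of a normal surface is Thm.\ 1.1 in \cite{Bo}, where it is traced back to \cite{Te}. For surfaces in $\C^3$, Brian\c{c}on and Henry \cite{BH} and Parusi\'nski and P\u{a}unescu \cite{PP} compare the discriminant curves of linear and nonlinear projections.

Our Thm.\ \ref{main} proves the conjecture for polar varieties of every dimension, absolute and relative, with no restriction on the singularities of $X$. It gives more in three respects. First, it applies to all the $P_k(p)$ at once, together with their position in $X$. Second, it applies to nonlinear $p$, and the genericity it requires is a condition on the linear part of $p$ alone. Third, the general polar varieties of two embeddings are ambiently bi-Lipschitz equivalent, and they lie in a family that can be resolved simultaneously. Example \ref{example} shows that they need not be analytically isomorphic.

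We do not compare individual polar varieties. We compare the total spaces of the families they form as the projection varies. Write the differentials of the $p_i$ as combinations of a minimal system of generators of the module of differentials. The matrix of coefficients is a function of the point of $X$, and in Prop.\ \ref{straightening} we take this matrix as a new coordinate. In the new coordinates, the total space becomes the product of a vector space with a space that is the same for all embeddings. The change of coordinates is the identity on the parameter axis, but it does not respect the retraction onto the axis.

Thus we need equisingularity conditions that are insensitive to the retraction. We also have to check that the fibers of the total space are the polar varieties, with no extra components in the singular locus of $X$. Both points are settled in Thm.\ \ref{general}, which we prove for the degeneracy loci of any coherent sheaf of constant generic rank. Thm.\ \ref{main}, our main result, and Thm.\ \ref{modules} on polar varieties of modules are special cases.

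\section{Total spaces of degeneracy loci}\label{total}
Let $U$ be an open ball about $0$ in $\C^n$, and let $X$ be a reduced closed analytic subset of $U$ containing $0$. This embedding is arbitrary and only provides an ambient space. Denote by $\fm$ the maximal ideal of $\cO_{X,0}$. Let $F\subset X$ be a nowhere dense closed analytic subset, and let $\cE$ be a coherent sheaf on $X$ which is locally free of rank $d\ge1$ on $X^\circ:=X-F$. Fix an integer $q\ge 1$ and set
$$V:=\cE_0/\fm\cE_0 \quad\text{and}\quad M:=V^q.$$
For a $q$-tuple of sections $\sigma\in\cE_0^q$ denote by $\bar\sigma$ its class in $M$.

By a {\it degeneracy condition} we mean a closed algebraic subset $\Sigma\subset(\C^d)^q$ invariant under the diagonal action of $\mathrm{GL}_d(\C)$. By invariance, it makes sense to say that $q$ vectors in any $d$-dimensional vector space satisfy $\Sigma$. Define the {\it degeneracy locus} $D_\Sigma(\sigma)$ as the germ at $0$ of the closure of
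$$\{x\in X^\circ : \sigma(x)\ \text{satisfies}\ \Sigma\}.$$
It may be empty.

A {\it linear system} is a finite-dimensional vector space $L$ with a linear map $L\to\cE_0^q$, written $\lambda\mapsto\sigma_\lambda$. Call it {\it full} if $\lambda\mapsto\bar\sigma_\lambda$ maps $L$ onto $M$. All the $\sigma_\lambda$ are defined over a common ball $U'\subset U$ about $0$. Define the {\it total space} $\cD_\Sigma(L)$ as the closure in $U'\times L$ of
$$\cD^\circ_\Sigma(L):=\{(x,\lambda)\in (X^\circ\cap U')\times L : \sigma_\lambda(x)\ \text{satisfies}\ \Sigma\}.$$
The last set is closed in $(X^\circ\cap U')\times L$, so
\begin{equation}\label{open part}
\cD^\circ_\Sigma(L)=\cD_\Sigma(L)-(F\times L).
\end{equation}

Choose $e_1,\ldots,e_r\in\cE_0$ lifting a basis of $V$, and denote by $e$ the column they form. By Nakayama's lemma they generate $\cE_0$. After shrinking $U$, they give a presentation
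$$\cO_X^{r'}\longrightarrow\cO_X^r\longrightarrow\cE\longrightarrow0.$$
The basis identifies $M$ with the space of $q\times r$ matrices. Setting $\sigma_a:=a\cdot e$ makes $M$ itself a full linear system, with $\bar\sigma_a=a$. Denote by $\overline M:=\mathbb{P}(M\oplus\C)$ the projective completion of $M$.

\begin{lemma}\label{analytic}
The closure $\overline{\cD}_\Sigma$ of $\cD^\circ_\Sigma(M)$ in $U\times\overline M$ is an analytic set.
\end{lemma}
\begin{proof}
Let $G$ be the Grassmannian of $d$-dimensional quotients $Q$ of $\C^r$. Let $H\subset X\times G$ consist of the pairs $(x,Q)$ such that the columns of the presentation matrix at $x$ map to zero in $Q$. This is a closed analytic set. Its only point over $x\in X^\circ$ is given by the fiber of $\cE$ at $x$.

Let $R\subset G\times M$ consist of the pairs $(Q,a)$ such that the images in $Q$ of the rows of $a$ satisfy $\Sigma$. Trivializing the universal quotient bundle locally, we see that $R$ is a closed algebraic set. Hence so is its closure $\overline R$ in $G\times\overline M$.

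Let $Z\subset U\times \overline M$ be the image of the set of triples $(x,Q,a)$ with $(x,Q)\in H$ and $(Q,a)\in\overline R$. Because $G$ is compact, $Z$ is analytic by Remmert's proper mapping theorem. Removing from $Z$ the analytic sets $F\times\overline M$ and $U\times(\overline M-M)$ leaves exactly $\cD_\Sigma^\circ(M)$. So $\overline{\cD}_\Sigma$ is the union of those irreducible components of $Z$ which lie in neither of these two sets.
\end{proof}

The next result says that, up to a trivial factor, there is only one total space. Given a full linear system $L$, denote by $K$ the kernel of $L\to M$. Choose a splitting $L=M\times K$, so that $\bar\sigma_{(a,b)}=a$.

\begin{proposition}\label{straightening}
Let $L=M\times K$ be a full linear system. If $U'$ is small enough, then there is a biholomorphism $\theta\colon U'\times L\to U'\times L$ with the following properties.
\begin{itemize}
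\item[(i)] It commutes with the projection to $U'$, and it is the identity on $0\times L$.
\item[(ii)] For every degeneracy condition $\Sigma$, it maps $\cD_\Sigma(L)$ onto the part of $\cD_\Sigma(M)\times K$ lying over $U'$.
\end{itemize}
In particular, $\cD_\Sigma(L)$ is analytic.
\end{proposition}
\begin{proof}
Let $\lambda$ run through a basis of $L$. Express the entries of $\sigma_\lambda$ in terms of the generators $e_j$, and extend the coefficients to holomorphic functions near $0$ in $\C^n$. By linearity, for $U'$ small we obtain a holomorphic map $A\colon U'\times L\to M$, linear in the second variable, such that
\begin{equation}\label{coefficients}
\sigma_\lambda(x)=A(x,\lambda)\cdot e(x)\qquad\text{for } x\in X\cap U' \text{ and } \lambda\in L.
\end{equation}
Since the classes of the $e_j$ are a basis of $V$, we have $A(0,(a,b))=a$. Set
$$\theta(x,a,b):=\bigl(x,A(x,(a,b)),b\bigr).$$
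For fixed $x$ this is a linear endomorphism of $L$. It depends holomorphically on $x$, and it is the identity for $x=0$. After shrinking $U'$ it is invertible for all $x$. Thus $\theta$ is a biholomorphism satisfying (i).

Let $x\in X^\circ\cap U'$. By (\ref{coefficients}), the point $(x,\lambda)$ is in $\cD^\circ_\Sigma(L)$ if and only if $(x,A(x,\lambda))$ is in $\cD^\circ_\Sigma(M)$. So $\theta$ maps $\cD^\circ_\Sigma(L)$ onto the part of $\cD^\circ_\Sigma(M)\times K$ over $U'$. Passing to closures gives (ii).
\end{proof}

In general $\theta$ does not commute with the projection to $L$. It carries the fiber $U'\times\lambda$ to a graph over $U'$, which is transverse to $0\times L$.

\section{Fibers of equisingular families}\label{fibers}
A {\it Whitney stratification} of a complex manifold will mean a locally finite partition into pure-dimensional complex submanifolds with the following properties. The closure of each stratum is analytic, its frontier is a union of strata of smaller dimension, and each pair of strata satisfies Whitney's conditions (a) and (b). It is {\it compatible} with a subset if that subset is a union of strata. Any finite collection of closed analytic subsets admits a compatible Whitney stratification with connected strata (see \cite{Wh} and Ch.\ III in \cite{Te}). Whitney stratifications are preserved by biholomorphisms, by restriction to open sets, and by taking the product with a manifold.

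Let $T$ be a connected complex manifold. A {\it family} over $T$ is a finite sequence $\cZ=(Z_0,\ldots,Z_s)$ of closed analytic subsets of $U\times T$. Its {\it axis} is $Y:=0\times T$. For $B\subset U\times T$ and $t\in T$ set $B_t:=\{x\in U:(x,t)\in B\}$. The {\it fiber} of $\cZ$ over $t$ is the sequence of germs at $0$ of the sets $(Z_i)_t$.

\begin{definition}\label{equisingular}
Let $\cZ$ be a family over $T$.
\begin{itemize}
\item[(i)] It is {\it Whitney equisingular} if $U\times T$ has a Whitney stratification compatible with the $Z_i$ in which $Y$ is a stratum.
\item[(ii)] It is {\it bi-Lipschitz trivial} at $t$ if there is a germ at $(0,t)$ of a bi-Lipschitz homeomorphism of $\C^n\times T$ over $T$ which fixes $Y$ and maps each $(Z_i)_t\times T$ onto $Z_i$.
\item[(iii)] A {\it simultaneous resolution} of $\cZ$ is a proper modification $\rho\colon\mathcal U\to U\times T$, with $\mathcal U$ smooth, which is an isomorphism off $Y\cup Z_0\cup\cdots\cup Z_s$ and satisfies the following. The sets $\rho^{-1}(Y)$ and $\rho^{-1}(Z_i)$ are unions of components of a simple normal crossings divisor $E$, and at each point of $\rho^{-1}(Y)$ the intersection of all the components of $E$ through that point is mapped submersively to $Y$ by $\rho$.
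\end{itemize}
\end{definition}

In case (i) the family is ambiently topologically trivial along $Y$ by Thom's first isotopy lemma \cite{Ma}. In case (iii) the manifold $\mathcal U$ and all intersections of components of $E$ are smooth over $T$ near $\rho^{-1}(Y)$. Observe that (i) and (iii) involve the axis, but not the projection to $T$.

\begin{lemma}\label{closure}
Suppose $Y$ is a stratum of a Whitney stratification of $U\times T$, and $B$ is a union of strata. Then for every $t\in T$ the sets $(\overline B)_t$ and $\overline{B_t}$ have the same germ at $0$.
\end{lemma}
\begin{proof}
The manifold $U\times t$ is transverse to $Y$ at $(0,t)$. By condition (a) and local finiteness, a small neighborhood $H$ of $(0,t)$ in $U\times t$ meets finitely many strata and is transverse to all of them. By local finiteness we may also assume that $B$ is a single stratum. Set $c:=\dim B-\dim T$.

The analytic set $\overline B$ has pure dimension $\dim B$, and $H$ is locally cut out by $\dim T$ equations. So every irreducible component of $\overline B\cap H$ has dimension at least $c$. On the other hand, $\overline B-B$ is a union of strata of dimension less than $\dim B$. By transversality, each of them either misses $H$ or meets it in a manifold of dimension less than $c$. Therefore $(\overline B-B)\cap H$ contains no nonempty open subset of $\overline B\cap H$. In other words, $B\cap H$ is dense in $\overline B\cap H$.
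\end{proof}

Condition (ii) of Def.\ \ref{equisingular} does involve the projection, so we replace it by a stronger condition that does not. Say that $\cZ$ has {\it enough Lipschitz fields} at $y\in Y$ if on some neighborhood of $y$ there exist
\begin{itemize}
\item a partition into smooth submanifolds, such that $Y$ and the $Z_i$ are unions of pieces;
\item real Lipschitz vector fields $v_1,\ldots,v_l$, tangent to all the pieces, whose values at $y$ are a real basis of $T_yY$.
\end{itemize}
This is an open condition on $y$. It is preserved by taking the product with a manifold, and by biholomorphisms that preserve the axis.

The following lemma is a standard consequence of Mostowski's theory of Lipschitz stratifications. We use two results from it (see \cite{Mo}, and also \cite{Pa}). First, every germ of a complex analytic set $Z$ has a Lipschitz stratification; its skeleta are complex analytic, and its connected strata form a Whitney stratification of $Z$. Second, a compactly supported Lipschitz vector field on a skeleton which is tangent to the strata extends locally to a Lipschitz vector field on $Z$ tangent to the strata.

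\begin{lemma}\label{Lipschitz}
Let $\cZ$ be a family over $T$, and let $T'$ be the open set of those $t\in T$ for which $\cZ$ has enough Lipschitz fields at $(0,t)$.
\begin{itemize}
\item[(i)] The family $\cZ$ is bi-Lipschitz trivial at every point of $T'$.
\item[(ii)] Locally on $T$, the set $T-T'$ lies in a nowhere dense analytic set. In particular, $T'$ is dense and connected.
\end{itemize}
\end{lemma}
\begin{proof}
Consider (i). Let $u_1,\ldots,u_l$ be real coordinates on $T$ centered at $t\in T'$. The matrix $(du_i(v_j))$ is Lipschitz and is invertible at $(0,t)$. So it has a Lipschitz inverse nearby. Combining the $v_j$ by means of this inverse, we get Lipschitz fields $w_1,\ldots,w_l$, tangent to the pieces, with $du_i(w_j)=\delta_{ij}$.

The local flow $\phi_j^u$ of $w_j$ is Lipschitz jointly in the point and the time $u$. It preserves each piece. Indeed, by uniqueness of integral curves, the times at which a trajectory lies in a given piece form an open set, and these open sets partition an interval. Hence
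$$(x,u_1,\ldots,u_l)\longmapsto\phi_1^{u_1}\circ\cdots\circ\phi_l^{u_l}(x,t)$$
is a Lipschitz map over $T$ which fixes $Y$ and sends $(Z_i)_t\times T$ to $Z_i$. Running the flows backwards in the opposite order gives a Lipschitz inverse, which sends $Z_i$ to $(Z_i)_t\times T$.

Consider (ii). Let $\Omega$ be a small connected neighborhood of a point of $Y$. Let $B_1,\ldots,B_h$ be those among the traces on $\Omega$ of $Y,Z_0,\ldots,Z_s$ which are different from $\Omega$. Denote by $\ell_j$ the $j$th coordinate axis of $\C^h$, and take a Lipschitz stratification with connected strata of a small representative of
$$Z:=(\Omega\times0)\cup\bigcup_j (B_j\times \ell_j)\subset\Omega\times\C^h.$$
Each irreducible component of $Z$ is the closure of a stratum, and so is a union of strata. Thus $\Omega\times0$, the sets $B_j\times\ell_j$, and their intersections $B_j\times 0$ are unions of strata. Identify $\Omega$ with $\Omega\times0$, and partition it by the strata it contains.

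Set $m:=\dim T$. The $(m-1)$-skeleton meets $Y$ in a nowhere dense analytic set. Let $y\in Y$ be outside of this set. Near $y$, the $m$-skeleton is an $m$-dimensional manifold containing $Y$, so it coincides with $Y$. Multiply the real coordinate fields of $Y$ by a cutoff function supported near $y$, and extend them by zero to the $m$-skeleton. Then extend them to Lipschitz fields on $Z$ tangent to the strata, and restrict to $\Omega$. This shows that $\cZ$ has enough Lipschitz fields at $y$. The last assertion of (ii) holds because a closed set which is locally contained in nowhere dense analytic sets cannot disconnect a complex manifold.
\end{proof}

Return to the setup of Sct.\ \ref{total}.

\begin{theorem}\label{general}
Let $\Sigma_1,\ldots,\Sigma_s$ be degeneracy conditions. There exist a nonempty Zariski open set $W\subset M$ and a dense connected open set $W'\subset W$ with the following property. Let $L$ be any full linear system, and set $T:=\{\lambda\in L:\bar\sigma_\lambda\in W\}$. For $U'$ small enough, let $\cZ$ be the restriction to $U'\times T$ of
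$$\bigl(X\times L,\ \cD_{\Sigma_1}(L),\ldots,\cD_{\Sigma_s}(L)\bigr).$$
Then the following statements hold.
\begin{itemize}
\item[(i)] The family $\cZ$ is Whitney equisingular.
\item[(ii)] Its fiber over every $\lambda\in T$ is $(X,D_{\Sigma_1}(\sigma_\lambda),\ldots,D_{\Sigma_s}(\sigma_\lambda))$.
\item[(iii)] It has a simultaneous resolution, provided $X$ is nowhere dense in $U$.
\item[(iv)] It is bi-Lipschitz trivial at every $\lambda$ with $\bar\sigma_\lambda\in W'$.
\end{itemize}
\end{theorem}
\begin{proof}
We first construct $W$ and $W'$, using only the linear system $M$. By Lemma \ref{analytic}, there is a Whitney stratification $\mathcal S$ of $U\times\overline M$, with connected strata, which is compatible with
$$X\times\overline M,\quad F\times\overline M,\quad 0\times\overline M,\quad U\times(\overline M-M),\quad \overline{\cD}_{\Sigma_1},\ \ldots,\ \overline{\cD}_{\Sigma_s}.$$
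Since $0\times\overline M$ is compact and irreducible, it is a finite union of strata, exactly one of which is dense. Write that stratum as $0\times W_1$. Then $W_1\subset M$. The complement of $W_1$ in $\overline M$ is analytic, hence algebraic by Chow's theorem. So $W_1$ is Zariski open in $M$.

If $X=U$, set $W:=W_1$. Otherwise $X$ is nowhere dense in $U$. In this case apply principalization of ideals (see \cite{Hi} and \cite{BM}), near the compact set $0\times\overline M$, to the product of the ideals of $X\times\overline M$, of $0\times\overline M$ and of the $\overline{\cD}_{\Sigma_i}$. After shrinking $U$, we get a proper modification $\rho\colon\mathcal U\to U\times\overline M$ with $\mathcal U$ smooth. It is an isomorphism off $X\times\overline M$, and the inverse image of each of these sets is a union of components of a simple normal crossings divisor $E$. Consider the finitely many intersections of components of $E$ which lie in $\rho^{-1}(0\times\overline M)$. Each is a compact manifold mapping to $\overline M$. By the theorems of Remmert, Sard and Chow, its critical values form a proper algebraic subset of $\overline M$. Let $W$ be the complement in $W_1$ of all these critical values.

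By construction, the family
$$\cZ_M:=\bigl(X\times M,\ \cD_{\Sigma_1}(M),\ldots,\cD_{\Sigma_s}(M)\bigr)\big|_{U\times W}$$
is Whitney equisingular, and it is simultaneously resolved by $\rho$ when $X\ne U$. Let $W'$ be the set of $a\in W$ such that $\cZ_M$ has enough Lipschitz fields at $(0,a)$. It is open, dense and connected by Lemma \ref{Lipschitz} (ii).

Now let $L=M\times K$ be a full linear system. Then $T=W\times K$. Take $U'$ and $\theta$ as in Prop.\ \ref{straightening}. Restrict $\mathcal S$ to $U'\times M$, take the product with $K$, pull back by $\theta$, and restrict to $U'\times T$. The result is a Whitney stratification. By Prop.\ \ref{straightening} it is compatible with $X\times T$, with $F\times T$ and with the $\cD_{\Sigma_i}(L)$. Because $\theta$ is the identity on $0\times L$, the axis $0\times T$ is one of its strata. This proves (i).

By (\ref{open part}), the part of $\cD^\circ_{\Sigma_i}(L)$ over $T$ is a union $B$ of these strata. Its closure in $U'\times T$ is the part of $\cD_{\Sigma_i}(L)$ over $T$. The germ of $\overline{B_\lambda}$ at $0$ is $D_{\Sigma_i}(\sigma_\lambda)$ by definition. So (ii) follows from Lemma \ref{closure}.

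For (iii), restrict $\rho$ over $U'\times M$, form $\theta^{-1}\circ(\rho\times\mathrm{id}_K)$, and restrict this map over $U'\times T$. The required divisor is $E\times K$. Over the axis our map coincides with $\rho\times\mathrm{id}_K$. So the submersion condition of Def.\ \ref{equisingular} (iii) holds by the choice of $W$.

Finally, let $\lambda=(a,b)$ with $a\in W'$. The product of $\cZ_M$ with $K$ has enough Lipschitz fields at $(0,\lambda)$. Near this point $\theta$ fixes the axis and carries $\cZ$ to that product. Hence $\cZ$ has enough Lipschitz fields at $(0,\lambda)$, and (iv) follows from Lemma \ref{Lipschitz} (i).
\end{proof}

\begin{remark}\label{choice}
The total spaces do not change if $F$ is replaced by a larger nowhere dense analytic set. Indeed, for a full linear system $L$, evaluation is a surjection of vector bundles $X^\circ\times L\to\cE^q|_{X^\circ}$ near $0$. So $\cD_\Sigma^\circ(L)$ is locally a product over $X^\circ$, and its part over any dense open subset of $X^\circ$ is dense in it. By Thm.\ \ref{general} (ii), the loci $D_\Sigma(\sigma)$ do not change either, as long as $\bar\sigma$ is general.
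\end{remark}

\section{Polar varieties and the main result}\label{polar}
Let $f\colon(X,0)\to(S,0)$ be a morphism with $X$ reduced. Assume that the sheaf of relative differentials $\Omega_f$ has the same generic rank $d\ge1$ on each irreducible component of $X$. The absolute case is the one where $S$ is a point and $X$ has pure dimension $d$. Let $X^\circ$ be the set of smooth points of $X$ at which $\Omega_f$ is locally free. There the fibers of $f$ are manifolds of dimension $d$, and $\Omega_f$ restricts to their cotangent bundles.

For $p=(p_1,\ldots,p_d)$ with $p_i\in\fm$, and for $1\le k\le d$, the polar variety $P_k(p)$ is the germ at $0$ of the closure of
$$\{x\in X^\circ : dp_1,\ldots,dp_{d-k+1}\ \text{are linearly dependent on}\ T_xf^{-1}(f(x))\}.$$
By Remark \ref{choice}, using a smaller dense Zariski open set in place of $X^\circ$ makes no difference for general $p$. Set
$$P_\bullet(p):=(X,P_1(p),\ldots,P_d(p)).$$

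Denote by $\fm_S$ the maximal ideal of $\cO_{S,0}$. The differential identifies the Zariski cotangent space of $f^{-1}(0)$ at $0$ with the fiber of $\Omega_f$ at $0$:
$$V:=\fm/(\fm^2+\fm_S\cO_{X,0})\cong\Omega_{f,0}/\fm\,\Omega_{f,0}.$$
Call the class $\bar p\in V^d$ the {\it linear part} of $p$. As before, fix an arbitrary embedding of $(X,0)$ in $(\C^n,0)$ to serve as the ambient space.

\begin{theorem}\label{main}
There exist a nonempty Zariski open set $W\subset V^d$ and a dense connected open set $W'\subset W$ such that the following holds for all maps $p,p'\colon(X,0)\to(\C^d,0)$.

A) Suppose $\bar p,\bar p'\in W$. Then $P_\bullet(p)$ and $P_\bullet(p')$ are fibers of one Whitney equisingular family $(X\times T,\mathcal P_1,\ldots,\mathcal P_d)$, where $T$ is a Zariski open subset of a vector space. If $\dim X<n$, this family has a simultaneous resolution.

B) Suppose $\bar p,\bar p'\in W'$. Then there is a germ of a bi-Lipschitz homeomorphism of $(\C^n,0)$ which preserves $X$ and maps $P_k(p)$ onto $P_k(p')$ for every $k$.

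C) For every embedding of $(X,0)$ in $(S\times\C^N,0)$ over $S$, the linear maps $\C^N\to\C^d$ whose restrictions to $X$ have linear part in $W$ form a nonempty Zariski open set. Those with linear part in $W'$ form a dense open set.

Consequently, the Whitney equisingularity type and the bi-Lipschitz type of the general polar varieties depend only on the analytic type of $f$. In the absolute case they depend only on the analytic algebra $\cO_{X,0}$.
\end{theorem}
\begin{proof}
Set $\cE:=\Omega_f$ and $q:=d$. Let $\Sigma_k$ be the set of $d$-tuples of vectors in $\C^d$ whose first $d-k+1$ members are linearly dependent. Then
$$P_k(p)=D_{\Sigma_k}(dp_1,\ldots,dp_d),$$
and the class of $(dp_1,\ldots,dp_d)$ in $M=V^d$ is $\bar p$. Let $W$ and $W'$ be the sets given by Thm.\ \ref{general} for $\Sigma_1,\ldots,\Sigma_d$.

Given $p$ and $p'$, choose a column $z$ of finitely many elements of $\fm$ whose classes span $V$, and which include all the $p_i$ and $p_i'$. Let $L$ be the space of constant matrices $c$ with $d$ rows and one column for each entry of $z$. Set $\sigma_c:=c\cdot dz$. This is a full linear system, and both $dp$ and $dp'$ belong to it. Now A) follows from parts (i), (ii) and (iii) of Thm.\ \ref{general}.

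Let $T'\subset T$ be the inverse image of $W'$ in $L$. It is the product of $W'$ with a vector space, so it is connected. By part (iv) of Thm.\ \ref{general}, the ambient bi-Lipschitz type of the fiber $P_\bullet(c\cdot z)$ is locally constant on $T'$. Hence it is constant on $T'$, which proves B).

For an embedding as in C), the coordinates of $\C^N$ together with $\fm_S$ generate $\fm$. So their classes span $V$. Therefore taking linear parts is a linear surjection $\mathrm{Hom}(\C^N,\C^d)\to V^d$, and C) follows.

For the last assertion, suppose we are given two isomorphic morphisms, each with an embedding. By means of the isomorphism, regard these as two embeddings of the same $f$. Let $p$ be a general linear projection for the first and $p'$ a general linear projection for the second. By C), we may apply A) and B) to $p$ and $p'$.
\end{proof}

Thus every invariant of Whitney equisingular families, and every bi-Lipschitz invariant, gives an analytic invariant of $f$ when evaluated on the general polar varieties. For instance, this applies to the topological type of the pair $(X,P_k)$ and to the inner and outer Lipschitz geometries of $P_k$. The next example shows that equisingularity cannot be replaced by analytic isomorphism in Thm.\ \ref{main}, even if the linear projection is allowed to vary.

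\begin{example}\label{example}
Let $X=\C^2$ and $f=x^5y+xy^5$, so $d=1$. In the coordinates $(x,y)$, the polar curve of $ax+by$ is defined by $g:=bf_x-af_y$. It is a union of lines. In the coordinates $(x,y+x^2)$, the polar curve of $ax+b(y+x^2)$ is defined by
$$h:=g-2b\,xf_y.$$
We claim that for general $(a,b)$ this curve is not isomorphic to a union of lines.

For $(a,b)=(0,1)$ the quintic $g=5x^4y+y^5$ is reduced, and $(g_x,g_y)=(x^3y,\,x^4+y^4)$. In every sextic form of this ideal, the monomials $x^6$ and $x^2y^4$ have equal coefficients. So $xf_y=x^6+5x^2y^4$ is not in the ideal. For reduced $g$, the sextics in $(g_x,g_y)$ form a hyperplane in the space of all sextics. Hence for general $(a,b)$ the quintic $g$ is reduced and $xf_y\notin(g_x,g_y)$. In particular, $h$ is reduced.

Suppose $h=0$ were isomorphic to a union of lines. Then in suitable coordinates $h$ would be a unit times a homogeneous polynomial, and so $h\in(h_x,h_y)$. Thus
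$$-2b\,xf_y=xh_x+yh_y-5h\in(h_x,h_y).$$
The initial forms $g_x,g_y$ of $h_x,h_y$ are a regular sequence, so they generate the ideal of initial forms of $(h_x,h_y)$. We get $xf_y\in(g_x,g_y)$, a contradiction.
\end{example}

Polar varieties are also attached to modules (cf.\ \cite{Ga}), and there the choice of generators plays the role of the choice of embedding. Let $X$ be reduced and equidimensional, and let $\cE$ be a coherent submodule of a free module, of generic rank $d\ge1$ on each component of $X$. Let $X^\circ$ be the set where $\cE$ is locally free. For $1\le k\le\dim X$, the {\it general polar variety of $\cE$ of codimension $k$} is the closure of the set of points of $X^\circ$ at which $d+k-1$ general linear combinations of the chosen generators fail to generate $\cE$.

\begin{theorem}\label{modules}
The Whitney equisingularity type and the bi-Lipschitz type of the general polar varieties of $\cE$, together with their position in $X$, do not depend on the choice of generators.
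\end{theorem}
\begin{proof}
Set $q:=d+\dim X-1$. Let $\Sigma_k$ be the set of $q$-tuples of vectors whose first $d+k-1$ members do not span $\C^d$. Take $W$ and $W'$ as in Thm.\ \ref{general}. Given two finite sets of generators, let $L_1$ and $L_2$ be the linear systems of $q$-tuples of their linear combinations. Both are full, so a general member of either has its class in $W'$. Both are contained in the full linear system $L_1\oplus L_2$. Apply Thm.\ \ref{general} to this system, and conclude as in the proof of Thm.\ \ref{main}.
\end{proof}

Schubert conditions are degeneracy conditions in our sense. So the same argument applies to the polar varieties that \cite{LT} and \cite{Te} associate with an arbitrary Schubert symbol.

\end{document}
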